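\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\def\ex{{\rm ex}}

\begin{document}

\title{Hypergraphs not containing a tight tree: a greedy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{tight $r$-tree} is built from one edge of size $r$ by repeatedly joining a new vertex to $r-1$ vertices of an existing edge. Kalai conjectured that an $n$-vertex $r$-uniform hypergraph avoiding a given tight $r$-tree with $t$ edges has at most $\frac{t-1}{r}\binom{n}{r-1}$ edges. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete proved this up to an error term depending on the trunk of the tree. In 2026, GPT-6 Astra proved the whole conjecture by an induction that splits and glues rooted trees.

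We give a short proof of the bounded trunk theorem that has no error term, and so also yields Kalai's conjecture. The tree is embedded greedily along an ordering of the vertices, and one injection bounds the number of attempts that fail at a given step. No splitting or gluing is needed.
\end{abstract}

\section{Background and results on tight trees}

The \emph{Tur\'an number} $\ex_r(n,H)$ of an $r$-uniform hypergraph (an \emph{$r$-graph}) $H$ is the maximum number of edges $e(G)$ in an $H$-free $r$-graph $G$ on $n$ vertices. Erd\H{o}s and S\'os (see~\cite{Erdos}) conjectured that $\ex_2(n,T)\le (t-1)n/2$ whenever $T$ is a tree with $t$ edges. Kalai extended their conjecture to the following hypergraphs. A \emph{tight $r$-tree} is an $r$-graph without isolated vertices that has an edge ordering $e_1,\dots,e_t$ in which, for $2\le i\le t$,
\begin{equation}\label{tree}
e_i=D_i\cup\{v_i\},\quad\text{where } v_i\notin e_1\cup\dots\cup e_{i-1}\ \text{ and }\ D_i\subset e_s\text{ for some } s<i.
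\end{equation}

\begin{conj}[Kalai 1984, see~\cite{FF}]\label{kalai}
If $r\ge2$ and $T$ is a tight $r$-tree with $t$ edges, then $\ex_r(n,T)\le\frac{t-1}{r}\binom{n}{r-1}$.
\end{conj}

R\"odl's packing theorem~\cite{Rodl} shows that the coefficient cannot be lowered. Frankl and F\"uredi~\cite{FF} proved the conjecture when one edge of $T$ shares $r-1$ vertices with each of the others. More generally, call an initial segment of an ordering~\eqref{tree} a \emph{trunk} of $T$ if each later edge shares $r-1$ vertices with an edge of that segment. Write $c(T)$ for the size of a smallest trunk. The main theorem of F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{trunk} reads as follows.

\begin{thm}[\cite{trunk}]\label{main}
Suppose that $n\ge r\ge2$ and $t\ge c\ge1$, and put $a(r,c)=(r^r+1-\frac1r)(c-1)$. Every tight $r$-tree $T$ with $t$ edges and $c(T)\le c$ satisfies
\[
\ex_r(n,T)\le\left(\frac{t-1}{r}+a(r,c)\right)\binom{n}{r-1}.
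\]
\end{thm}

In 2026 the AI model GPT-6 Astra proved the Erd\H{o}s--S\'os conjecture (see~\cite[Appendix~B.4]{AB}) and then Conjecture~\ref{kalai} (see Mubayi and Verstra\"ete~\cite{MV}). The argument was simplified by Riordan and Scott~\cite{RS} for graphs, and by Frederickson~\cite{Fred} for graphs and hypergraphs. Thus Theorem~\ref{main} is already known to hold with $0$ in place of $a(r,c)$. The purpose of this note is to give a simpler proof of it in that sharp form. The proof, in Sections~\ref{sec:prelim} and~\ref{sec:main}, uses no outside result.

\section{Shadows and permutations}

The \emph{shadow} $\partial(G)$ of an $r$-graph $G$ is the family of $(r-1)$-sets that lie in an edge of $G$. As in~\cite{FF,trunk,MV}, we bound $e(G)$ by a multiple of $|\partial(G)|$.

The proof in~\cite{trunk} weights the edges by their codegrees and passes to an $r$-partite subgraph of light edges. It then makes the pattern of codegrees uniform, and prunes to obtain large minimum codegree. The trunk is embedded in what remains, and the leaves are added in $r$ rounds.

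The proof in~\cite{MV} counts permutations of $V(G)$ with a marked edge, and asks whether a prefix of the permutation contains a copy of $T$ rooted at that edge. An inequality for this count is proved by induction over rooted trees. A decomposition lemma divides the induction into two cases. One adds a leaf. The other glues two trees together, and needs a separate inequality for prefixes of permutations. The simplifications in~\cite{RS,Fred} are based on the same scheme.

We borrow two things from these permutation proofs. The two sets whose sizes we compare are, up to notation, those of~\cite{MV}. The idea that a block of a permutation can be moved and later recognized, provided that it ends at the first occurrence of some event, comes from the gluing step in~\cite{MV,RS,Fred}. (Mubayi and Verstra\"ete trace the use of vertex orderings back to an argument of Perles and its hypergraph version in~\cite{paths}.)

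What appears to be new is to follow one greedy embedding, and to sort the attempts by the step at which they fail. A failed attempt is cut into blocks, one for each step, and these are rearranged all at once. This single injection replaces the decomposition lemma, the leaf step, the gluing step and the inductive inequality. The only preparation is Lemma~\ref{reroot}, which concerns the tree alone.

\section{Notation and preliminaries}\label{sec:prelim}

For an $(r-1)$-set $D\subseteq V(G)$, let $N(D)=\{v: D\cup\{v\}\in E(G)\}$. An \emph{embedding} of $T$ into $G$ is an injection $V(T)\to V(G)$ that takes edges to edges. A \emph{word} is a finite, possibly empty, sequence of vertices, and juxtaposition denotes concatenation. For $T$ as in~\eqref{tree}, let $T_k$ be the tight tree with edges $e_1,\dots,e_k$. The sequence $D_2,\dots,D_t$ may have repeated terms.

The lemma below says that a tight tree can be regrown from any member $D$ of its shadow, using $D$ and the original sets $D_i$ as the places of attachment. It is a form of a familiar fact about chordal graphs: the separators of a perfect ordering of the cliques, counted with multiplicity, do not depend on the ordering.

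\begin{lem}\label{reroot}
Let $T$ be as in~\eqref{tree} and let $D\in\partial(T)$. There is a list $(C_1,u_1),\dots,(C_t,u_t)$ such that $C_1,\dots,C_t$ is a rearrangement of $D,D_2,\dots,D_t$, the sequence $u_1,\dots,u_t$ is an ordering of $V(T)\setminus D$, and
\[
C_j\subseteq D\cup\{u_1,\dots,u_{j-1}\}\quad\text{and}\quad C_j\cup\{u_j\}\in E(T)\qquad(1\le j\le t).
\]
\end{lem}

\begin{proof}
If $t=1$, then $e_1=D\cup\{u\}$ for some $u$, and we take the pair $(D,u)$. Let $t\ge2$ and use induction. If $v_t\notin D$, then $D\in\partial(T_{t-1})$; take the list for $T_{t-1}$ and $D$, and append $(D_t,v_t)$. If $v_t\in D$, then $e_t=D\cup\{u\}$ for some $u$; begin with $(D,u)$ and continue with the list for $T_{t-1}$ and $D_t$. This works because $D\cup\{u\}=D_t\cup\{v_t\}$, so after the first pair all of $D_t$ is available, and the vertices still to be listed are those of $V(T_{t-1})\setminus D_t$.
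\end{proof}

\section{Proof of Theorem~\ref{main} by greedy embedding}\label{sec:main}

Since $a(r,c)\ge0$ and $|\partial(G)|\le\binom{n}{r-1}$, the next statement implies Theorem~\ref{main}. It also implies the shadow version of that theorem in~\cite{trunk}, and Conjecture~\ref{kalai}.

\medskip\noindent
{\bf Theorem~\ref{main}$'$} (\cite{MV}){\bf .}
{\em Let $r\ge2$ and let $T$ be a tight $r$-tree with $t\ge1$ edges. Every $T$-free $r$-graph $G$ satisfies $e(G)\le\frac{t-1}{r}|\partial(G)|$.}

\begin{proof}
Let $n=|V(G)|$. We may assume that $G$ has an edge, so $n\ge r$ and $t\ge2$. A \emph{trial} is a triple $(f,L,R)$, where $f$ is a bijection from $e_1$ to an edge of $G$, and $L,R$ are words such that $LR$ is an ordering of $V(G)\setminus f(e_1)$. Each such ordering can be cut in $n-r+1$ places, so the number of trials is
\[
M=r!\,e(G)\,(n-r+1)!.
\]
The number of orderings of $V(G)$ whose first $r-1$ entries form a member of $\partial(G)$ is
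\[
W=(r-1)!\,|\partial(G)|\,(n-r+1)!.
\]
We must show that $M\le(t-1)W$.

Given a trial, extend $f$ greedily while reading $R$ once, from left to right. At step $i=2,\dots,t$, read on until a vertex of $N(f(D_i))$ appears, and let $f(v_i)$ be that vertex. If $R$ runs out first, stop and say that the trial \emph{fails at step $i$}. In either case, let $B_i$ be the word of vertices passed over during step $i$. The map $f$ stays injective, since $R$ avoids $f(e_1)$ and no vertex is read twice. As $G$ is $T$-free, every trial fails at some step $k\in\{2,\dots,t\}$. So it suffices to fix $k$ and show that at most $W$ trials fail at step $k$.

In such a trial, $f$ has become an embedding of $T_{k-1}$, and
\begin{gather}
R=B_2\,f(v_2)\,\cdots\,B_{k-1}\,f(v_{k-1})\,B_k,\label{R}\\
B_i\text{ contains no vertex of }N(f(D_i))\qquad(2\le i\le k).\label{skip}
\end{gather}
Apply Lemma~\ref{reroot} to $T_{k-1}$ and $D_k=\{x_1,\dots,x_{r-1}\}$. It gives an ordering $u_1,\dots,u_{k-1}$ of $V(T_{k-1})\setminus D_k$ and an ordering $i_1,\dots,i_{k-1}$ of $\{2,\dots,k\}$ such that
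\begin{equation}\label{grow}
D_{i_j}\subseteq D_k\cup\{u_1,\dots,u_{j-1}\}\quad\text{and}\quad D_{i_j}\cup\{u_j\}\in E(T_{k-1})\qquad(1\le j\le k-1).
\end{equation}
Fix these orderings and the labels $x_1,\dots,x_{r-1}$, independently of the trial. To each trial that fails at step $k$, assign the word
\[
\pi=f(x_1)\cdots f(x_{r-1})\ B_{i_1}\,f(u_1)\ \cdots\ B_{i_{k-1}}\,f(u_{k-1})\ L.
\]
It lists every vertex of $G$ exactly once and begins with $f(D_k)\in\partial(G)$, so it is one of the $W$ orderings counted above.

The trial can be recovered from $\pi$. The first $r-1$ entries give $f$ on $D_k$. Suppose that we have decoded everything before $B_{i_j}$. Then we know $f(D_{i_j})$, by~\eqref{grow}. The set $N(f(D_{i_j}))$ contains $f(u_j)$ by~\eqref{grow}, and contains no vertex of $B_{i_j}$ by~\eqref{skip}. Hence $f(u_j)$ is the first remaining entry of $\pi$ in this set, and $B_{i_j}$ consists of the remaining entries before it. After doing this for $j=1,\dots,k-1$, we are left with $L$. We now know all of $B_2,\dots,B_k$, and we know $f$ on $V(T_{k-1})\supseteq e_1$, so~\eqref{R} gives $R$. Thus the assignment is injective, and at most $W$ trials fail at step $k$.
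\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item Here is an example of the injection. Let $r=2$, let $T$ have edges $12,23,24,45,56$ in this order, and write $y_i=f(i)$. A trial that fails at the last step has
\[
R=B_2\,y_3\,B_3\,y_4\,B_4\,y_5\,B_5
\qquad\text{and}\qquad
\pi=y_5\,B_5\,y_4\,B_4\,y_2\,B_3\,y_1\,B_2\,y_3\,L.
\]
Reading $\pi$, we find $y_4$ as the first neighbor of $y_5$, then $y_2$ as the next neighbor of $y_4$, and then $y_1$ and $y_3$ as the next two neighbors of $y_2$.

\item The injection does not use the assumption that $G$ is $T$-free. Let $G$ be any $r$-graph with an edge, and let $d=r\,e(G)/|\partial(G)|$ be its average codegree. A uniformly random trial fails at any given step with probability at most $W/M=1/d$. Hence a single greedy pass finds a copy of $T$ with probability at least $1-(t-1)/d$. Equality holds for the complete $r$-graph on $n\ge t+r-1$ vertices. There $d=n-r+1$, and a trial succeeds exactly when $R$ has at least $t-1$ entries.
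\end{itemize}

\end{document}
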